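\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Sc}{Sc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An isoperimetric inequality for surface interactions]{An isoperimetric inequality for interactions supported on closed hypersurfaces}
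\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators in $\R^n$, $n\ge3$, with an attractive $\delta$-interaction supported on the boundary of a bounded Lipschitz domain. We prove that among all domains of a given inradius the ball has the highest ground state energy, in every such dimension and for every coupling constant. It is the only maximizer as soon as the coupling is critical or stronger. No convexity or topological assumption is needed. We also derive consequences for the four-parameter family of generalized interactions.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted to a thin shell, but free to tunnel away from it, is commonly described by the operator $-\Delta-\alpha\delta_\Sigma$, where $\Sigma\subset\R^n$ is a hypersurface and $\alpha>0$; see~\cite{BEKS94} and~\cite[Chap.~10]{EK15}. The model has one coupling constant and all its other data are geometric. The basic question about it is therefore how the shape of $\Sigma$ influences the binding, and in particular which shape binds least.

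In the plane the answer is known. Every loop has a bound state, and Exner, Harrell and Loss~\cite{EHL06} proved that among loops of a given length the circle has the highest ground state energy. Lotoreichik~\cite{Lo18} obtained the same for the $\delta'$-interaction. For $n\ge3$ even the existence of a bound state depends on the geometry. A sphere of radius $R$ binds only if $\alpha R>n-2$, cf.~\cite{AGS87}, and Exner and Rohleder~\cite{ER16} showed that bound states may also be absent for more general local interactions. The three-dimensional optimization problem was taken up by Exner and Fraas~\cite{EF09}, whose paper is the closest to the present one. They proved that small area-preserving radial deformations of a critical sphere create a bound state, and they obtained a related inequality for capacities. They also found that large deformations need not bind, so that the planar theorem has no literal extension. The decoupled, Robin type problems are better understood. For the interior problem the ball is optimal at fixed area, as Zhao~\cite{Z26} has recently shown for all Lipschitz domains. For the exterior of a convex body it is optimal under a constraint on the mean curvature~\cite{KL20}. For the $\delta$-interaction, to our knowledge, no sharp inequality valid for all closed hypersurfaces and all couplings has been known in any dimension $n\ge3$.

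In this paper we prove such an inequality. The quantity to be fixed turns out to be the inradius: \emph{if $\Sigma$ encloses a ball, then its ground state energy does not exceed that of the boundary of this ball.} We stress that this is not a consequence of an operator inequality, since the two interactions are supported on different sets and the ground state of the sphere may be exponentially small on most of $\Sigma$. In fact the statement is false for $n=2$.

The planar proofs use means of chords or parallel coordinates. Our tools come instead from the geometry of scalar curvature. For $n\le7$ we use a positive supersolution as the weight in a prescribed mean curvature problem. These are Gromov's $\mu$-bubbles~\cite{G23} in the warped form of~\cite{CL24}. We combine them with the theorem of Llarull~\cite{Ll98} and Listing~\cite{Li10}, as is done for a different purpose in~\cite{CWXZ24}. For $n\ge8$, where the bubbles may be singular, we construct a trial function from a zero mode of a Dirac operator whose mass changes sign across $\Sigma$. Such modes go back to~\cite{JR76,C78}, and they have been used in geometric comparison problems in~\cite{CZ24,HKKZ24}. What makes both methods give the exact bound here is an additional radial weight, built from the diagonal of the radial Green function, together with a concavity property of that function.

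The paper is organized as follows. In Section~2 we define the operators and discuss the sphere. Section~3 contains the main step, an eigenvalue estimate for a class of regular potentials. In Section~4 we pass to singular interactions, prove the isoperimetric inequality, Theorem~\ref{thm:main}, and apply it to the generalized interactions of~\cite{ER16}. The required facts on Bessel functions are proved in the appendix.

\section{Surface interactions and quadratic forms}

In this section we fix the notation and express eigenvalue estimates in terms of a Birman--Schwinger quantity. We denote by $B_R$ the open ball of radius $R$ centered at the origin and by $S_R$ its boundary. We write $r=|x|$ and
\begin{align*}
 d=n-1,\qquad p=\frac{n-2}{2}.
\end{align*}
The following is assumed throughout.

\begin{assumption}\label{as}
We have $n\ge3$, and $\Sigma$ is the boundary of a bounded, not necessarily connected Lipschitz domain $\Omega\subset\R^n$ which contains the origin.
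\end{assumption}

For a continuous function $w:\Sigma\to(0,\infty)$ the quadratic form
\begin{align*}
 H^1(\R^n)\ni f\mapsto\int_{\R^n}|\nabla f|^2dx-\int_\Sigma w|f|^2d\sigma
\end{align*}
is closed and semibounded. The corresponding selfadjoint operator $-\Delta-w\delta_\Sigma$ has essential spectrum $[0,\infty)$; see~\cite{BEKS94,ER16}. We denote the minimum of its spectrum by $\lambda_1(w,\Sigma)\le0$. For $\kappa\ge0$ we put
\begin{align*}
 Q_\kappa[f]=\int_{\R^n}\big(|\nabla f|^2+\kappa^2|f|^2\big)dx,\qquad
 \Lambda_\kappa(w)=\sup_{0\ne f\in H^1(\R^n)}\frac{\int_\Sigma w|f|^2d\sigma}{Q_\kappa[f]},
\end{align*}
so that
\begin{align}\label{eq:BS}
 \lambda_1(w,\Sigma)<-\kappa^2\quad\text{if and only if}\quad\Lambda_\kappa(w)>1.
\end{align}
Let $G_\kappa$ be the decaying fundamental solution of $-\Delta+\kappa^2$. It is positive and strictly decreasing in $\kappa$.

\begin{lemma}\label{lem:mono}
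The number $\Lambda_\kappa(w)$ is the largest eigenvalue of the compact operator in $L^2(\Sigma)$ with kernel $w(x)^{1/2}G_\kappa(x-y)w(y)^{1/2}$. If $w\le\widetilde w$, $0\le\widetilde\kappa\le\kappa$ and $(w,\kappa)\ne(\widetilde w,\widetilde\kappa)$, then $\Lambda_\kappa(w)<\Lambda_{\widetilde\kappa}(\widetilde w)$.
\end{lemma}

\begin{proof}
The map $Tf=w^{1/2}f|_\Sigma$ is compact from the completion of $H^1(\R^n)$ in the norm $Q_\kappa^{1/2}$ to $L^2(\Sigma)$; for $\kappa=0$ this uses Sobolev's inequality. We have $\Lambda_\kappa(w)=\|TT^*\|$, and $TT^*$ has the stated kernel. As the kernel is positive, the largest eigenvalue has an eigenfunction which is positive almost everywhere. We use it as a trial function for the kernel belonging to $(\widetilde w,\widetilde\kappa)$. That kernel is nowhere smaller and is larger on a set of positive measure, which gives the strict inequality.
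\end{proof}

A central role is played by the value of the single layer potential of a sphere on the sphere itself,
\begin{align*}
 a_\kappa(r)=\int_{S_r}G_\kappa(x-y)\,d\sigma(y),\qquad |x|=r.
\end{align*}
By Newton's theorem $a_0(r)=r/(n-2)$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:a}
For $\kappa>0$ the function $a=a_\kappa$ has the following properties.
\begin{enumerate}
 \item[(i)] $a(r)=rI_p(\kappa r)K_p(\kappa r)$, where $I_p,K_p$ are the modified Bessel functions, and
 \begin{align}\label{eq:ode}
  2aa''-(a')^2+1=\Big(4\kappa^2+\frac{d(d-2)}{r^2}\Big)a^2.
 \end{align}
 \item[(ii)] $a''\le0$ and $0<a'\le a/r\le1/(n-2)$.
 \item[(iii)] $a_\kappa(r)/r$ is a continuous function of $\kappa r$ which decreases strictly from $1/(n-2)$ to $0$.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:sphere}
Let $\Sigma=S_R$ and let $w=\alpha$ be constant. Then the constant function is a positive eigenfunction of the operator in Lemma~\ref{lem:mono}, so that $\Lambda_\kappa(\alpha)=\alpha a_\kappa(R)$. Hence $\lambda_1(\alpha,S_R)=0$ if $\alpha R\le n-2$. If $\alpha R\ge n-2$, then $\lambda_1(\alpha,S_R)=-\kappa^2$, where $\kappa\ge0$ is the unique solution of $\alpha a_\kappa(R)=1$.
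\end{example}

In view of this example we define
\begin{align*}
 \vartheta_\kappa(x)=\frac{1}{a_\kappa(|x|)},\qquad x\ne0.
\end{align*}
This is the coupling with which the centered sphere through $x$ binds at the energy $-\kappa^2$. It is a strictly decreasing function of $|x|$.

\section{Smeared interactions and existence of bound states}

In this section $\kappa>0$ is fixed and we write $a=a_\kappa$ and $\vartheta=\vartheta_\kappa$. We replace the hypersurface by the transition layer of a smooth function $\chi$ and prove the following result.

\begin{theorem}\label{thm:smooth}
Let $n\ge3$. Let $\chi:\R^n\to[-1,1]$ be smooth, equal to $1$ near the origin and equal to $-1$ outside a compact set, and let
\begin{align}\label{eq:W}
 W=\tfrac12\vartheta|\nabla\chi|+\vartheta^2(1-\chi^2).
\end{align}
Then $\min\sigma(-\Delta-W)\le-\kappa^2$.
\end{theorem}

Note that $W$ is continuous and has compact support in $\R^n\setminus\{0\}$.

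As a preparation we recall some known facts from spin geometry; see~\cite{LM89} for the background. They are not needed for $n=3$. Let $c_0$ and $\nabla$ be the Clifford multiplication and the Levi-Civita connection on the spinor bundle of the unit sphere $\Sph^d$. We define a Hermitian bundle $E$ over $\Sph^d$ with metric connections $\nabla^t$, $t\in[0,1]$. If $d$ is even, $E$ is one of the two half-spinor bundles and $\nabla^t=\nabla$. If $d$ is odd, $E$ is the spinor bundle and $\nabla^t_X=\nabla_X+(t-\frac12)c_0(X)$. On orthonormal vectors $X,Y$ the curvature of $\nabla^t$ equals
\begin{align*}
 \tfrac12\lambda_t\,c_0(Y)c_0(X),\qquad
 \lambda_t=\begin{cases}1,&d\text{ even},\\ 4t(1-t),&d\text{ odd}.\end{cases}
\end{align*}
In particular, for odd $d$ the connections $\nabla^0$ and $\nabla^1$ are flat and hence gauge equivalent. The following consequence of the index theorem is taken from~\cite{Ll98} for even $d$ and from~\cite{LSW24,B24} for odd $d$.

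\begin{proposition}\label{prop:index}
Let $S$ be a closed, connected Riemannian spin manifold of dimension $d\ge3$, and let $\pi:S\to\Sph^d$ be a smooth map of nonzero degree. Let $D_t$ be the Dirac operator of $S$ twisted with $\pi^*(E,\nabla^t)$. If $d$ is even, the chiral index of $D_t$ is nonzero and has opposite signs for the two choices of $E$. If $d$ is odd, the spectral flow of $(D_t)_{t\in[0,1]}$ is nonzero.
\end{proposition}

In both cases some $D_t$ has a nontrivial kernel. At a given point choose orthonormal bases with $d\pi(e_j)=\mu_je_j'$, and let $c$ be the Clifford multiplication of $S$. Then $\epsilon_j=c(e_j)\otimes c_0(e_j')$ are commuting Hermitian involutions, and the Lichnerowicz formula reads
\begin{align}\label{eq:Lich}
 D_t^2=\nabla^*\nabla+\frac{\Sc}{4}-\frac{\lambda_t}{4}\sum_{j\ne k}\mu_j\mu_k\epsilon_j\epsilon_k,
\end{align}
where $\Sc$ is the scalar curvature. This yields the theorem of Llarull and Listing in the form we need: under the assumptions of Proposition~\ref{prop:index},
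\begin{align}\label{eq:Llarull}
 \Sc\le d(d-1)\|d\pi\|^2\quad\text{at some point of }S.
\end{align}

\subsection{The case of dimensions three to seven}

Here we argue by contradiction. The first lemma provides a strict supersolution.

\begin{lemma}\label{lem:h}
Suppose that $\min\sigma(-\Delta-W)>-\kappa^2$. Then there is a smooth function $h>0$ on $\R^n\setminus\{0\}$ such that
\begin{align}\label{eq:super}
 \frac{\Delta h}{h}<\kappa^2-W,
\end{align}
$r\partial_r\log h\to2-n$ as $x\to0$, and $\partial_rh>0$ for all large $|x|$.
\end{lemma}

\begin{proof}
Choose $\widetilde W\in C_0^\infty(\R^n\setminus\{0\})$ with $\widetilde W\ge W$ and uniformly so close to $W$ that $L=-\Delta+\kappa^2-\widetilde W$ has a positive lower bound. The function $h_0=r^{-p}(I_p(\kappa r)+K_p(\kappa r))$ satisfies $\Delta h_0=\kappa^2h_0$ away from the origin. Let
\begin{align*}
 v=L^{-1}\big(\widetilde Wh_0+e^{-|x|^2}\big),\qquad h=h_0+v.
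\end{align*}
Since $L^{-1}$ preserves positivity, $v\ge0$. Moreover, $v\in H^k(\R^n)$ for all $k$, so that $v$ is smooth and $v$, $\nabla v$ are bounded. Away from the origin $Lh=e^{-|x|^2}>0$, which gives~\eqref{eq:super}. The behavior at zero and at infinity is inherited from $h_0$.
\end{proof}

With this function we put $\omega=h^2\vartheta$. For a hypersurface $S$ with unit normal $\nu$ we denote by $A$ the second fundamental form and by $H=\dive_S\nu$ the mean curvature.

\begin{lemma}\label{lem:bubble}
Let $3\le n\le7$ and let $h$ be as in Lemma~\ref{lem:h}. Then there is a smooth, closed, connected, embedded hypersurface $S\subset\R^n\setminus\{0\}$ on which $\pi(x)=x/|x|$ has nonzero degree, such that
\begin{align}\label{eq:first}
 H+\partial_\nu\log\omega=\vartheta\chi
\end{align}
and, for all real $\eta\in C^\infty(S)$,
\begin{align}\label{eq:second}
 \int_S\Big(|\nabla_S\eta|^2+\big(\nabla^2\log\omega\,(\nu,\nu)-|A|^2-\partial_\nu(\vartheta\chi)\big)\eta^2\Big)\omega\,d\sigma\ge0.
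\end{align}
\end{lemma}

\begin{proof}
Consider the function
\begin{align*}
 \Phi=\dive\Big(\omega\frac xr\Big)-\vartheta\chi\omega
 =\omega\Big(\frac dr+2\partial_r\log h-\frac{a'}{a}-\vartheta\chi\Big).
\end{align*}
Near the origin we have $\vartheta\chi\ge(n-2)/r$ and $a'>0$, so the last bracket is at most $(5-2n+o(1))/r$. Near infinity it is positive, because $a'/a\le1/r$ and $\chi=-1$. Hence there are $0<r_1<r_2/4$ such that $\Phi<0$ for $r\le2r_1$ and $\Phi>0$ for $r\ge r_2/2$. By compactness and lower semicontinuity the functional
\begin{align*}
 \cE(F)=\int_{\partial^*F}\omega\,d\sigma-\int_{F\setminus B_{r_1}}\vartheta\chi\omega\,dx
\end{align*}
has a minimizer $F$ among the sets of finite perimeter with $B_{r_1}\subset F\subset B_{r_2}$. For almost every $\varrho\in(r_1,r_2)$ the divergence theorem for the field $\omega x/r$ gives
\begin{align*}
 \cE(F\cup B_\varrho)-\cE(F)\le\int_{B_\varrho\setminus F}\Phi\,dx,\qquad
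 \cE(F\cap B_\varrho)-\cE(F)\le-\int_{F\setminus B_\varrho}\Phi\,dx.
\end{align*}
Therefore $B_{2r_1}\subset F\subset B_{r_2/2}$ up to null sets, and the constraints are inactive. As $n\le7$ and the data are smooth, $\partial F$ is a smooth embedded hypersurface by the regularity theory for almost minimizers of the perimeter; see~\cite[Part~III]{M12} and~\cite[Section~3]{CL24}. The first and second variation of $\cE$, with $\nu$ the outer normal of $F$, give~\eqref{eq:first} and~\eqref{eq:second}. Since $F$ is bounded and contains the origin, $\pi$ has total degree one on $\partial F$. We take for $S$ a component on which the degree is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for $3\le n\le7$]
Suppose that the assertion fails, and take $h$ and $S$ from the two lemmas. Put $\ell=\log h$ and $g=\log\vartheta=-\log a$, so that $\log\omega=2\ell+g$. On $S$ we have
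\begin{align*}
 \frac{\Delta h}{h}-|\nabla\ell|^2=\Delta\ell=\Delta_S\ell+H\partial_\nu\ell+\nabla^2\ell(\nu,\nu).
\end{align*}
Since $H+2\partial_\nu\ell=\vartheta\chi-\partial_\nu g$ by~\eqref{eq:first}, it follows that
\begin{align}\label{eq:hess}
 2\nabla^2\ell(\nu,\nu)=2\frac{\Delta h}{h}-2|\nabla_S\ell|^2-2\Delta_S\ell+\frac{H^2}{2}-\frac{(\vartheta\chi-\partial_\nu g)^2}{2}.
\end{align}
We insert~\eqref{eq:hess} and $\eta=\omega^{-1/2}\zeta$ into~\eqref{eq:second} and integrate the term with $\Delta_S\ell$ by parts. The terms containing tangential derivatives add up to
\begin{align*}
 &\big|\nabla_S\zeta-\zeta\nabla_S\ell-\tfrac12\zeta\nabla_Sg\big|^2-2\zeta^2|\nabla_S\ell|^2+4\zeta\nabla_S\zeta\cdot\nabla_S\ell\\
 &\qquad=2|\nabla_S\zeta|^2+\tfrac12\zeta^2|\nabla_Sg|^2-\big|\nabla_S\zeta-\zeta\nabla_S\ell+\tfrac12\zeta\nabla_Sg\big|^2.
\end{align*}
Dropping the last square we arrive at
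\begin{align}\label{eq:stab}
 \int_S\Big(2|\nabla_S\zeta|^2+\big(\tfrac12H^2-|A|^2+V\big)\zeta^2\Big)d\sigma\ge0,
\end{align}
where
\begin{align*}
 V=2\frac{\Delta h}{h}-\frac{(\vartheta\chi-\partial_\nu g)^2}{2}-\partial_\nu(\vartheta\chi)+\nabla^2g(\nu,\nu)+\frac{|\nabla_Sg|^2}{2}.
\end{align*}

Let us estimate $V$. As $\partial_\nu\vartheta=\vartheta\partial_\nu g$, the two terms containing $\vartheta\chi\partial_\nu g$ cancel; this is the purpose of the factor $\vartheta$ in the weight. With $N_0=\nu\cdot x/r$ we are left with
\begin{align*}
 V=2\frac{\Delta h}{h}-\frac{\vartheta^2\chi^2}{2}-\vartheta\partial_\nu\chi
 +g''-\frac{(g')^2}{2}+(1-N_0^2)\Big((g')^2-g''+\frac{g'}{r}\Big).
\end{align*}
By~\eqref{eq:super} and~\eqref{eq:W} the sum of the first three terms is strictly less than $2\kappa^2-\vartheta^2/2$. Proposition~\ref{prop:a} gives
\begin{align*}
 g''-\frac{(g')^2}{2}=\frac{\vartheta^2}{2}-2\kappa^2-\frac{d(d-2)}{2r^2},\qquad
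 (g')^2-g''+\frac{g'}{r}=\frac{a''-a'/r}{a}\le0.
\end{align*}
Thus $V<-d(d-2)/(2r^2)$. Furthermore, the Gauss equation $\Sc=H^2-|A|^2$ and $|A|^2\ge H^2/d$ imply $H^2\ge\frac{d}{d-1}\Sc$, and hence
\begin{align*}
 \tfrac12H^2-|A|^2=\Sc-\tfrac12H^2\le\frac{d-2}{2(d-1)}\Sc.
\end{align*}
We conclude from~\eqref{eq:stab} that for every real, nonzero $\zeta\in C^\infty(S)$
\begin{align}\label{eq:conf}
 \int_S\Big(2|\nabla_S\zeta|^2+\frac{d-2}{2(d-1)}\Big(\Sc-\frac{d(d-1)}{r^2}\Big)\zeta^2\Big)d\sigma>0.
\end{align}

If $n=3$, that is, $d=2$, the choice $\zeta=1$ is already a contradiction. If $d\ge3$, then~\eqref{eq:conf} says that the operator $-\frac{4(d-1)}{d-2}\Delta_S+\Sc-d(d-1)r^{-2}$ has a positive lowest eigenvalue. Let $\zeta>0$ be the corresponding eigenfunction, and multiply the metric of $S$ by $\zeta^{4/(d-2)}$. The new scalar curvature is
\begin{align*}
 \zeta^{-\frac{d+2}{d-2}}\Big(-\frac{4(d-1)}{d-2}\Delta_S\zeta+\Sc\,\zeta\Big)>d(d-1)\,\zeta^{-\frac4{d-2}}r^{-2},
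\end{align*}
while $\|d\pi\|^2\le\zeta^{-4/(d-2)}r^{-2}$ in the new metric. Being a two-sided hypersurface in $\R^n$, the manifold $S$ is spin. This contradicts~\eqref{eq:Llarull}.
\end{proof}

\subsection{The case of dimension eight and higher}

We identify $\R^n\setminus\{0\}$ with the cylinder $Z=\R\times\Sph^d$ by means of $s=\log r$. In this subsection gradients, divergences and integrals refer to the product metric of $Z$, and a prime denotes $d/ds$. Let
\begin{align*}
 P=e^{-s}a(e^s),\quad B=-\frac{P'}{P},\quad M=\frac1{2P},\quad m=M\chi,\quad q=p^2+\kappa^2e^{2s}.
\end{align*}
In terms of derivatives with respect to $r$ we have $P'=a_r-a/r$ and $P''=P+ra_{rr}-a_r$. Proposition~\ref{prop:a} therefore gives
\begin{align}\label{eq:P}
 0\le B\le1,\quad P''\le P,\quad M\ge p,\quad M'=BM,\quad q=M^2-\frac{B^2}{4}+\frac{P''}{2P}.
\end{align}
The substitution $f=r^{-p}u$ transforms $Q_\kappa[f]$ into $\int_Z(|\nabla u|^2+q|u|^2)$. It transforms the integral of $W|f|^2$ over $\R^n$ into $\int_ZW_Z|u|^2$, where
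\begin{align*}
 W_Z=M|\nabla\chi|+4(M^2-m^2).
\end{align*}
This holds for $u\in C_0^\infty(Z)$ and, by density, whenever $\nabla u$ and $Mu$ are square integrable. It is thus enough to find such a function $u\ne0$ with
\begin{align}\label{eq:goal}
 \int_Z\big(|\nabla u|^2+(q-W_Z)u^2\big)\le0.
\end{align}

We twist the spinor bundle of $Z$ with the pullback of $(E,\nabla^t)$. Let $e_0=\partial_s,e_1,\dots,e_d$ be a local orthonormal frame. We write $\tau(X)=ic(X)$ and $\tau_j=\tau(e_j)$, so that the $\tau_j$ are anticommuting Hermitian involutions and $\tau_0$ is parallel. The operator $\cD_t=\sum_{j=0}^d\tau_j\nabla_j$ is formally skew-adjoint. The Lichnerowicz formula~\eqref{eq:Lich}, now for the projection $Z\to\Sph^d$, becomes
\begin{align}\label{eq:K}
 -\cD_t^2=\nabla^*\nabla+\cK,\qquad
 \cK=(1-\lambda_t)\frac{d(d-1)}4+\frac{\lambda_t}{4}\Big(d^2-\Big(\sum_{j=1}^d\epsilon_j\Big)^2\Big)\ge0.
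\end{align}
We denote by $(\cdot,\cdot)$ the real part of the Hermitian product in the fibers. For any section $\psi$ the vector field $J$ with components $J_j=(\tau_j\psi,\psi)$ satisfies
\begin{align}\label{eq:J}
 |J|\le|\psi|^2,\qquad\dive J=2(\cD_t\psi,\psi).
\end{align}

\begin{lemma}\label{lem:zero}
Let $n\ge8$. For a suitable choice of $E$ and $t$ there is a smooth section $\psi\ne0$ such that $\cD_t\psi=m\psi$ and $\nabla\psi,M\psi\in L^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:K} and~\eqref{eq:J}, compactly supported smooth sections satisfy
\begin{align*}
 \|(\cD_t\mp m)\psi\|^2\ge\int_Z\big(|\nabla\psi|^2+(m^2-|\nabla m|)|\psi|^2\big).
\end{align*}
Outside a compact set $m^2-|\nabla m|\ge M^2-M\ge\frac23M^2$, since $M\ge p\ge3$. As $Z$ is complete, the minimal and maximal realizations of $\cD_t\mp m$ coincide. Hence $T_t=\cD_t-m$ and $T_t^*=-(\cD_t+m)$ are Fredholm operators on the domain $\{\psi:\nabla\psi,M\psi\in L^2\}$, which does not depend on $t$. A smooth change of $m$ on a compact set is a relatively compact perturbation.

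Choose a smooth function $m^0$ of $s$ alone which equals $m$ outside a compact set, and split
\begin{align*}
 T_t^0:=\cD_t-m^0=L+\cD_t^{\rm tan},\qquad L=\tau_0\partial_s-m^0,\qquad\cD_t^{\rm tan}=\sum_{j=1}^d\tau_j\nabla_j.
\end{align*}
From $\cD_t^{\rm tan}L=L^*\cD_t^{\rm tan}$ we obtain
\begin{align}\label{eq:sep}
 \|T_t^0\psi\|^2=\|L\psi\|^2+\|\cD_t^{\rm tan}\psi\|^2,
\end{align}
and the same holds for the adjoint with $L^*$ in place of $L$. The function $y(s)=\exp\int_0^sm^0$ decays exponentially at both ends. Thus $\ker L$ and $\ker L^*$ consist of the sections $y(s)\phi$, where $\phi$ is independent of $s$ and $\tau_0\phi=\phi$ or $\tau_0\phi=-\phi$, respectively.

Let $d$ be even. Then the spinor bundle of $Z$ restricts to that of $\Sph^d$, and $\tau_0$ is its chirality operator up to sign. Moreover, $\cD_t^{\rm tan}$ is the twisted Dirac operator of $\Sph^d$ up to a unitary factor. By~\eqref{eq:sep} and Proposition~\ref{prop:index}, applied to the identity map, $T_t^0$ has positive index for one choice of $E$. The same is then true for $T_t$.

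Let $d$ be odd, and let $\Gamma$ be the chirality operator of $Z$. It is parallel and anticommutes with all $\tau_j$, so that $\Gamma T_t$ and $\Gamma T_t^0$ are selfadjoint. The space $\ker L$ reduces $\Gamma T_t^0$. On it this operator acts as $\sum_{j\ge1}\Gamma\tau_j\nabla_j$ on the subbundle $\{\tau_0=1\}$, which is, up to sign, the twisted Dirac operator of $\Sph^d$. On the orthogonal complement it is injective by~\eqref{eq:sep}, and hence invertible. By Proposition~\ref{prop:index} the path $\Gamma T_t^0$ has nonzero spectral flow. Now deform $m^0$ linearly into $m$. Throughout the deformation the operators at $t=0$ and $t=1$ are conjugate by one fixed gauge transformation, so the spectral flow does not change. Hence some $\Gamma T_t$ has a nontrivial kernel.

In both cases the elements of the kernel are smooth by elliptic regularity.
\end{proof}

We need a pointwise lower bound for the curvature term. For a unit vector $\varphi$ in a fiber let $N_j=(\tau_j\varphi,\varphi)$, and write $N=(N_0,N_{\rm tan})$.

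\begin{lemma}\label{lem:K}
If $d\ge4$, then $(\cK\varphi,\varphi)\ge\frac{d-1}{4}|N_{\rm tan}|^2$.
\end{lemma}

\begin{proof}
For even $d$ we regard $E$ as a subbundle of the full spinor bundle, so that the $\epsilon_j$ are defined. Choose the frame so that $|N_{\rm tan}|=|N_1|$. Let $\Pi$ be the orthogonal projection onto the vectors on which the $\epsilon_j$ are all equal to $1$ or all equal to $-1$. On $\ker\Pi$ we have $|\sum\epsilon_j|\le d-2$, so~\eqref{eq:K} gives $\cK\ge(d-1)(1-\Pi)$. As $\tau_1$ commutes with $\epsilon_1$ and anticommutes with the other $\epsilon_j$, we have $\Pi\tau_1\Pi=0$. Consequently
\begin{align*}
 |N_1|=\big|\big(\tau_1(\varphi+\Pi\varphi),\varphi-\Pi\varphi\big)\big|\le2|\varphi-\Pi\varphi|,
\end{align*}
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for $n\ge8$]
Let $\psi$ be as in Lemma~\ref{lem:zero}. We put $\rho=|\psi|$ and take
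\begin{align*}
 u=P^{1/2}\rho.
\end{align*}
By~\eqref{eq:P} both $\nabla u$ and $Mu$ are square integrable. On the set where $\psi\ne0$ let $\varphi=\psi/\rho$, $N=J/\rho^2$ and $\xi_j=\nabla_j\varphi$. Then $(\xi_j,\varphi)=0$ and $|\nabla\psi|^2=|\nabla\rho|^2+\rho^2|\xi|^2$, where $|\xi|^2=\sum_j|\xi_j|^2$.

We first write the integrand of~\eqref{eq:goal} as a divergence plus a remainder. From $\cD_t^2\psi=m^2\psi+\tau(\nabla m)\psi$ and~\eqref{eq:K} we get
\begin{align*}
 \dive(\rho\nabla\rho)=|\nabla\rho|^2+\rho^2\big(|\xi|^2+m^2+N\cdot\nabla m+(\cK\varphi,\varphi)\big).
\end{align*}
Here $N\cdot\nabla m=BmN_0+MN\cdot\nabla\chi$. Therefore
\begin{align*}
 |\nabla u|^2=\dive(P\rho\nabla\rho)+u^2\Big(\frac{B^2}{4}-|\xi|^2-m^2-BmN_0-MN\cdot\nabla\chi-(\cK\varphi,\varphi)\Big).
\end{align*}
The term $BmN_0$ is unbounded and has no sign. We remove it by means of $\dive J=2m\rho^2$, which yields
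\begin{align*}
 \dive\big(\tfrac12P'N_0J\big)=u^2\Big(-BmN_0+\frac{P''}{2P}N_0^2-\frac B2N\cdot\nabla N_0\Big).
\end{align*}
Let $X=P\rho\nabla\rho+\frac12P'N_0J$. Using the formula for $q$ in~\eqref{eq:P} and $|N|\le1$, we obtain
\begin{align}\label{eq:div}
 |\nabla u|^2+(q-W_Z)u^2\le\dive X+u^2Y,
\end{align}
where
\begin{align*}
 Y=\frac{P''}{2P}(1-N_0^2)+\frac B2N\cdot\nabla N_0-|\xi|^2-(\cK\varphi,\varphi)-3(M^2-m^2).
\end{align*}

Next we show that $Y\le0$. The vectors $\tau_j\varphi$ are orthonormal with respect to $(\cdot,\cdot)$. Hence $z=\varphi-\tau(N)\varphi$ is orthogonal to all of them, and $|z|^2=(z,\varphi)=1-|N|^2$. The equation for $\psi$ reads $\sum_j\tau_j\xi_j+\tau(\nabla\log\rho)\varphi=m\varphi$. Pairing it with $z$ gives
\begin{align*}
 \sum_j(\xi_j,\tau_jz)=m|z|^2.
\end{align*}
Moreover, $\nabla_jN_0=2(\xi_j,(\tau_0-N_0)\varphi)$. For $b\in\R$ put $\Xi_j=BN_j(\tau_0-N_0)\varphi+b\tau_jz$. Then
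\begin{align*}
 \frac B2N\cdot\nabla N_0-|\xi|^2=\sum_j(\xi_j,\Xi_j)-|\xi|^2-bm|z|^2\le\frac14\sum_j|\Xi_j|^2-bm|z|^2.
\end{align*}
From $\tau(N)z=\tau(N)\varphi-|N|^2\varphi$ we find $((\tau_0-N_0)\varphi,\tau(N)z)=N_0|z|^2$, so that
\begin{align*}
 \sum_j|\Xi_j|^2=B^2|N|^2(1-N_0^2)+2bBN_0|z|^2+nb^2|z|^2.
\end{align*}
The choice $b=(2m-BN_0)/n$ and $0\le B\le1$ now give
\begin{align*}
 \frac B2N\cdot\nabla N_0-|\xi|^2\le\frac{1-N_0^2}{4}-\frac{(|m|-\frac12)_+^2}{n}|z|^2.
\end{align*}
Together with $P''\le P$, $|z|\le1$ and Lemma~\ref{lem:K} this implies
\begin{align*}
 Y\le\frac34(1-N_0^2)-\frac{d-1}{4}|N_{\rm tan}|^2-\Big(\frac{(|m|-\frac12)_+^2}{n}+3(M^2-m^2)\Big)|z|^2.
\end{align*}
The last bracket is a decreasing function of $|m|\in[0,M]$. For $n\ge8$ it is therefore at least
\begin{align*}
 \frac{(M-\frac12)^2}{n}\ge\frac{(n-3)^2}{4n}\ge\frac{25}{32}>\frac34.
\end{align*}
Since $1-N_0^2=|N_{\rm tan}|^2+|z|^2$ and $d-1\ge3$, we conclude that $Y\le0$.

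It remains to integrate. The field $\rho\nabla\rho=\frac12\nabla|\psi|^2$ is smooth. The field $N_0J$ is a function of $\psi$ which is smooth away from zero and homogeneous of degree two. Hence $X$ extends to a $C^1$ field on $Z$. On the zero set of $\psi$ we have $\dive X=P|\nabla\psi|^2\ge0$, while $u$ and $\nabla u$ vanish there almost everywhere. Thus~\eqref{eq:div} gives $|\nabla u|^2+(q-W_Z)u^2\le\dive X$ almost everywhere on $Z$. The left-hand side is integrable, and so is $X$, because $|X|\le P(\rho|\nabla\psi|+\rho^2)$. Integrating against cutoff functions of $s$ which increase to $1$ and whose gradients tend to zero uniformly, we obtain~\eqref{eq:goal}.
\end{proof}

\section{Isoperimetric inequalities and spectral consequences}

We now return to singular interactions. The first result says that if each point of $\Sigma$ carries the coupling of the centered sphere through it, then $\Sigma$ binds at least as strongly as these spheres do.

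\begin{theorem}\label{thm:variable}
Let Assumption~\ref{as} be satisfied. Then $\Lambda_\kappa(\vartheta_\kappa)\ge1$ for all $\kappa\ge0$. In particular, $\lambda_1(\vartheta_\kappa,\Sigma)\le-\kappa^2$.
\end{theorem}

\begin{proof}
Let first $\kappa>0$, write $\vartheta=\vartheta_\kappa$, and suppose that $\Lambda=\Lambda_\kappa(\vartheta)<1$. Let $j_\eps\ge0$ be a mollifier supported in $B_\eps$, and put $\chi_\eps=j_\eps*(2\cdot\mathbf 1_\Omega-1)$. For small $\eps$ this function is admissible in Theorem~\ref{thm:smooth}. The divergence theorem gives
\begin{align*}
 |\nabla\chi_\eps(x)|\le2\int_\Sigma j_\eps(x-y)\,d\sigma(y).
\end{align*}
Since $Q_\kappa$ is translation invariant and $\vartheta$ is continuous and positive near $\Sigma$, we obtain
\begin{align*}
 \frac12\int_{\R^n}\vartheta|\nabla\chi_\eps||f|^2dx
 &\le\int_{\R^n}j_\eps(x)\int_\Sigma\vartheta(x+y)|f(x+y)|^2d\sigma(y)\,dx\\
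 &\le(1+o(1))\Lambda\,Q_\kappa[f]
\end{align*}
as $\eps\to0$, uniformly in $f\in H^1(\R^n)$. The function $\vartheta^2(1-\chi_\eps^2)$ is bounded uniformly in $\eps$ and is supported in the $\eps$-neighborhood $\Sigma_\eps$ of $\Sigma$. By the inequalities of H\"older and Sobolev,
\begin{align*}
 \int_{\R^n}\vartheta^2(1-\chi_\eps^2)|f|^2dx\le C|\Sigma_\eps|^{2/n}Q_\kappa[f]=o(1)\,Q_\kappa[f].
\end{align*}
Thus for small $\eps$ the potential~\eqref{eq:W} satisfies $\int W|f|^2dx\le\Lambda'Q_\kappa[f]$ with some $\Lambda'<1$. This implies $-\Delta-W+\kappa^2\ge(1-\Lambda')\kappa^2$, contrary to Theorem~\ref{thm:smooth}.

To treat $\kappa=0$, note that for each $\kappa>0$
\begin{align*}
 \Lambda_0(\vartheta_0)\ge\Lambda_\kappa(\vartheta_0)\ge\min_\Sigma(\vartheta_0/\vartheta_\kappa).
\end{align*}
The right-hand side tends to $1$ as $\kappa\to0$ by Proposition~\ref{prop:a}\,(iii).

The last assertion is trivial for $\kappa=0$. For $\kappa>0$ it follows from~\eqref{eq:BS}, since $\Lambda_{\widetilde\kappa}(\vartheta_\kappa)>1$ for $0\le\widetilde\kappa<\kappa$ by Lemma~\ref{lem:mono}.
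\end{proof}

We come to the main result of this paper.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\alpha>0$. Let $\Sigma$ be the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$ which contains an open ball of radius $R$. Then
\begin{align}\label{eq:main}
 \lambda_1(\alpha,\Sigma)\le\lambda_1(\alpha,S_R).
\end{align}
If $\alpha R\ge n-2$, then equality holds only if $\Omega$ coincides with this ball.
\end{theorem}

\begin{proof}
After a translation $B_R\subset\Omega$, and we may assume $\Omega\ne B_R$. If $\alpha R<n-2$, the right-hand side of~\eqref{eq:main} is zero and there is nothing to prove. Otherwise Example~\ref{ex:sphere} gives $\lambda_1(\alpha,S_R)=-\kappa^2$ with $\kappa\ge0$ and $\alpha=1/a_\kappa(R)$. All points of $\Sigma$ satisfy $|x|\ge R$, and a point of $\Sigma$ farthest from the origin satisfies $|x|>R$. As $a_\kappa$ is strictly increasing, we have $\vartheta_\kappa\le\alpha$ on $\Sigma$, and the two functions are not identical. Lemma~\ref{lem:mono} and Theorem~\ref{thm:variable} yield
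\begin{align*}
 \Lambda_\kappa(\alpha)>\Lambda_\kappa(\vartheta_\kappa)\ge1.
\end{align*}
By~\eqref{eq:BS} this means $\lambda_1(\alpha,\Sigma)<-\kappa^2$.
\end{proof}

Combining the theorem with Example~\ref{ex:sphere} we get an optimal condition for binding.

\begin{corollary}
Let $R$ be the inradius of $\Omega$ and let $\alpha R\ge n-2$. Then $-\Delta-\alpha\delta_\Sigma$ has a negative eigenvalue, unless $\alpha R=n-2$ and $\Omega$ is a ball.
\end{corollary}

\begin{example}
For $n=3$ we have $a_\kappa(r)=(1-e^{-2\kappa r})/(2\kappa)$. Hence every closed Lipschitz surface which encloses a ball of radius $R>1/\alpha$ has an eigenvalue less than or equal to $-\kappa^2$, where $\kappa$ is the positive solution of
\begin{align*}
 2\kappa=\alpha\big(1-e^{-2\kappa R}\big).
\end{align*}
For large $\alpha R$ this bound is exponentially close to $-\alpha^2/4$, whatever the genus and the curvature of the surface may be.
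\end{example}

\begin{remark}
The inradius cannot be replaced by the area or by the volume; for the area this goes back to~\cite{EF09}. Indeed, let $\Omega$ be a circular cylinder of radius $\eps$ and length $L\ge\eps$. A ball of radius $t$ meets $\Sigma$ in a set of measure at most $Ct\min\{t,\eps\}^{n-2}$, so the Schur test gives $\Lambda_0(\alpha)\le C\alpha\eps(1+\log(L/\eps))$. At fixed area or volume this tends to zero with $\eps$, and the negative spectrum disappears.

The restriction $n\ge3$ is necessary as well. For $n=2$ we have $a_\kappa(r)=\frac1{2\kappa}\big(1+\frac1{8\kappa^2r^2}+O(r^{-4})\big)$ as $r\to\infty$. Thus $\lambda_1(\alpha,S_R)$ tends to $-\alpha^2/4$ from below, and~\eqref{eq:main} fails already for two concentric circles.
\end{remark}

Let us finally consider the generalized interactions of~\cite{ER16} with constant parameters $\cA=(\alpha,\beta,\gamma)\in\R\times\R\times\C$. If $\beta\ne0$, we call every $z=(z_{\rm i},z_{\rm e})\in\C^2$ admissible and put
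\begin{align*}
 b_\cA(z)=\frac\alpha4|z_{\rm i}+z_{\rm e}|^2+\frac1\beta\Big|\Big(1+\frac{\overline\gamma}2\Big)z_{\rm i}-\Big(1-\frac{\overline\gamma}2\Big)z_{\rm e}\Big|^2.
\end{align*}
If $\beta=0$, the second summand is omitted and only the multiples of $(1-\overline\gamma/2,1+\overline\gamma/2)$ are admissible. The selfadjoint operator $-\Delta_\cA$ corresponds to the closed form
\begin{align*}
 h_\cA[f]=\int_{\R^n\setminus\Sigma}|\nabla f|^2dx-\int_\Sigma b_\cA(f_{\rm i},f_{\rm e})\,d\sigma.
\end{align*}
The form domain consists of those $f\in H^1(\R^n\setminus\Sigma)$ whose interior and exterior traces $(f_{\rm i},f_{\rm e})$ are admissible almost everywhere. The essential spectrum is again $[0,\infty)$ by~\cite[Theorem~3.1]{ER16}. We define
\begin{align*}
 \alpha_\cA=\max\big\{b_\cA(z):z\text{ admissible},\ \max\{|z_{\rm i}|,|z_{\rm e}|\}=1\big\}.
\end{align*}
For $\beta=0$ this number equals $\alpha/\max\{|1+\gamma/2|^2,|1-\gamma/2|^2\}$.

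\begin{corollary}\label{cor:gen}
Let $n$, $\Omega$ and $R$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
 \item[(i)] If $\alpha_\cA R>n-2$, then $\min\sigma(-\Delta_\cA)\le\lambda_1(\alpha_\cA,S_R)<0$.
 \item[(ii)] If in addition $\beta=0$ and $\Real\gamma=0$, then the first inequality in {\rm(i)} is an equality exactly when $\Sigma$ is a sphere of radius $R$.
 \item[(iii)] Let $\beta=0$ and $\Real\gamma\ge0$. Then $-\Delta_\cA$ has a negative eigenvalue for every such $\Omega$ if and only if $\alpha R>(n-2)|1+\gamma/2|^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $z$ realize the maximum, and let $\kappa>0$ satisfy $-\kappa^2>\lambda_1(\alpha_\cA,S_R)$. By Theorem~\ref{thm:main} there is $u\in H^1(\R^n)$ with $Q_\kappa[u]<\alpha_\cA\int_\Sigma|u|^2d\sigma$. Let $f=z_{\rm i}u$ in $\Omega$ and $f=z_{\rm e}u$ outside $\Omega$. Then $f$ belongs to the form domain and
\begin{align*}
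 h_\cA[f]+\kappa^2\|f\|^2\le Q_\kappa[u]-\alpha_\cA\int_\Sigma|u|^2d\sigma<0.
\end{align*}
Letting $-\kappa^2$ decrease to $\lambda_1(\alpha_\cA,S_R)$ proves the claim.

(ii) In this case $|z_{\rm i}|=|z_{\rm e}|=1$, and the map $u\mapsto f$ is a unitary equivalence between $-\Delta-\alpha_\cA\delta_\Sigma$ and $-\Delta_\cA$; cf.~\cite[Section~4]{ER16}. The claim follows from Theorem~\ref{thm:main}.

(iii) Sufficiency is contained in (i). For necessity let $\Sigma=S_R$. On the form domain $b_\cA(f_{\rm i},f_{\rm e})=\alpha|1+\gamma/2|^{-2}|f_{\rm e}|^2$, and an expansion in spherical harmonics gives
\begin{align*}
 \int_{|x|>R}|\nabla f|^2dx\ge\frac{n-2}{R}\int_{S_R}|f_{\rm e}|^2d\sigma.
\end{align*}
Hence $h_\cA\ge0$ if $\alpha R\le(n-2)|1+\gamma/2|^2$.
\end{proof}

For $\beta=0$ and $n\ge3$ the paper~\cite{ER16} gives a sufficient condition for the absence of bound states on a compact hypersurface, and Corollary~\ref{cor:gen} supplies a counterpart on their existence. Outside the cases (ii) and (iii) we do not claim that its bound is optimal.

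\appendix

\section{Proof of Proposition~\ref{prop:a}}\label{app}

(i) The functions $y_1=\sqrt r\,I_p(\kappa r)$ and $y_2=\sqrt r\,K_p(\kappa r)$ solve $y''=Uy$ with $U=\kappa^2+d(d-2)/(4r^2)$, and $y_1'y_2-y_1y_2'=1$. The single layer potential of $S_r$ is the unique bounded, continuous, radial function which is annihilated by $-\Delta+\kappa^2$ away from $S_r$ and whose radial derivative jumps by $-1$ there. Hence it equals
\begin{align*}
 (r/|x|)^{d/2}\,y_1(\min\{r,|x|\})\,y_2(\max\{r,|x|\}),
\end{align*}
and $a=y_1y_2$. Now $a''=2Ua+2y_1'y_2'$ and $(a')^2-1=4ay_1'y_2'$. Eliminating $y_1'y_2'$ gives~\eqref{eq:ode}.

(ii) We have $G_\kappa(x)=(2\pi)^{-n/2}(\kappa/|x|)^pK_p(\kappa|x|)$. In the integral defining $a$ we use the variable $t=|x-y|/(2r)\in[0,1]$. The surface measure becomes $2r|\Sph^{n-2}|(2rt)^{n-2}(1-t^2)^{(n-3)/2}dt$, so that
\begin{align}\label{eq:rep}
 a(r)=2r\int_0^1k(2\kappa rt)(1-t^2)^{\frac{n-3}2}dt,\qquad k(l)=\frac{|\Sph^{n-2}|}{(2\pi)^{n/2}}\,l^pK_p(l).
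\end{align}
The function $k$ is positive, has a finite limit at zero and vanishes at infinity. It is strictly decreasing, since $(l^pK_p(l))'=-l^pK_{p-1}(l)$. As $n\ge3$, the factor $(1-t^2)^{(n-3)/2}$ is nonincreasing. It can therefore be written as $\mu([t,1])$ with a probability measure $\mu$ on $(0,1]$. By Fubini's theorem
\begin{align*}
 a(r)=\int_{(0,1]}\int_0^{2rt}k(\kappa l)\,dl\,d\mu(t),\qquad
 a'(r)=\int_{(0,1]}2t\,k(2\kappa rt)\,d\mu(t).
\end{align*}
Thus $a'$ is positive and decreasing. Since $a(0+)=0$, concavity gives $a'\le a/r$. Finally, $a\le a_0=r/(n-2)$ because $G_\kappa\le G_0$.

(iii) Formula~\eqref{eq:rep} remains valid for $\kappa=0$. The claim follows from the properties of $k$ and dominated convergence. \qed

\end{document}
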